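\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Hilbert series of regular algebras]
{An Artin-Schelter Regular Algebra whose Hilbert Series\\
is not that of a Polynomial Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
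We construct, over any field, a noetherian Artin-Schelter regular
domain of dimension four whose Hilbert series is not that of any
weighted commutative polynomial ring. It has two generators, of
degrees $2$ and $3$, and it is a finite module over its center.
Thus a conjecture attributed to Artin and Schelter is false when
generators of arbitrary positive degree are allowed. The obstruction
is a scalar automorphism whose trace behaves like that of a mystic
reflection. We also show that, up to rescaling the grading, this is
the only exceptional Hilbert series of a two-generated regular domain
of global and Gelfand-Kirillov dimension four.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A classical theorem of Serre says that a finitely generated
commutative connected graded algebra of finite global dimension is a
polynomial ring on homogeneous generators. Its Hilbert series is
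therefore
\begin{equation}
\label{0.0.1}
\frac{1}{(1-t^{d_1})\cdots(1-t^{d_n})}
\tag{0.0.1}
\end{equation}
for some positive integers $d_i$. For the fixed ring of a reflection
group these integers are the degrees of the group. We say that a
series of the form \eqref{0.0.1} is of \emph{polynomial type}.
In noncommutative algebra the place of the polynomial rings is taken
by the Artin-Schelter regular algebras [Definition \ref{def1.1}],
and the same formula has been expected to hold for them.

\begin{question}
\label{que0.1}
Is the Hilbert series of every regular algebra of polynomial type?
\end{question}

Fl{\o}ystad and Vatne list this among the basic open questions on
regular algebras \cite[Introduction]{FV}. They report that a positive
answer appears as a conjecture in \cite[p.~135, Remark 3]{PP}, where
it is attributed to Artin and Schelter; see \cite{Ro,Na} for more
recent discussions. The answer is yes in dimension at most three
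\cite{AS,Ste}. For domains generated in degree one it is yes in
dimension four \cite{LPWZ} and, under a mild growth condition, for two
generators in dimension five \cite{FV}. Anick proved the corresponding
statement for monomial algebras of finite global dimension and
polynomial growth \cite{An}. The nearest thing to a counterexample
that we know is a five-dimensional algebra in \cite{FV}, whose Hilbert
series is not that of an enveloping algebra generated in degree one.
That series is still of polynomial type, with
$(d_i)=(1,1,2,3,5)$.

One convention has to be made clear. In \cite{FV}, as in much of the
literature on classification, regular algebras are assumed to be
generated in degree one. We follow \cite{Ste,KKZ1,KKZ2} and allow
generators of any positive degree. This is the class needed in
invariant theory, since a regular fixed ring is seldom generated in
degree one. Our main result answers Question \ref{que0.1} for this
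class. The case of generation in degree one is not settled here
[Question \ref{que6.4}].

\begin{theorem}[Theorem \ref{thm4.3}]
\label{thm0.2}
Let $k$ be any field. Put $\deg a=2$ and $\deg b=3$, and let
$$B=k\langle a,b\rangle/(b^2-a^3,\; sb-bs),
\qquad s=a^2baba+aba^2ba+ababa^2.$$
Then $B$ is a noetherian regular domain of dimension four. It is a
finite module over its center, Auslander regular and Cohen-Macaulay.
Its Hilbert series
$$H_B(t)=\frac{1}{(1-t^2)(1-t^3)(1-t^5)(1-t^7)(1+t^6)}$$
is not of polynomial type.
\end{theorem}

By the results quoted above, four is the least possible dimension.
Adjoining variables gives examples in all higher dimensions
[Corollary \ref{cor6.1}].

The idea comes from the mystic reflections of Kirkman, Kuzmanovich and
Zhang \cite{KKZ1,KKZ2}. In their Shephard-Todd-Chevalley Theorem for
skew polynomial rings \cite{KKZ2}, twisting reduces everything to the
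commutative theorem, apart from the pieces on which mystic reflections
act. The smallest such piece is $k\langle x,y\rangle/(y^2-x^2)$, with
$g(x)=ix$ and $g(y)=-iy$. The trace function of $g$ has a pole at
$t=1$, and that of $g^2$ has none. This cannot happen on a commutative
polynomial ring, where $g^2$ fixes every vector that $g$ fixes.

Now the trace of a \emph{scalar} automorphism, one that multiplies
elements of degree $j$ by $\zeta^j$, is the Hilbert series evaluated
at $\zeta t$. So a scalar automorphism that behaves like $g$ gives a
negative answer to Question \ref{que0.1}. The relation $y^2=x^2$
forces $\deg x=\deg y$, and hence $g$ is not scalar for any grading.
We replace it by $b^2=a^3$, for which every diagonal automorphism is
scalar. A second relation is then needed to obtain polynomial growth,
and we take it from Fl{\o}ystad and Vatne: $B$ is their
five-dimensional algebra, with a new grading, modulo the central
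element $b^2-a^3$. What is new is that this factor ring has finite
global dimension.

Our second result shows how rare the example is.

\begin{theorem}[Theorem \ref{thm5.2}]
\label{thm0.3}
Let $A$ be a regular domain of global and Gelfand-Kirillov dimension
four, minimally generated by two homogeneous elements of coprime
degrees. Then either $H_A(t)$ is of polynomial type, or the degrees
are $2$ and $3$ and $H_A(t)=H_B(t)$.
\end{theorem}

The example also has a consequence for invariant theory: a reflection
group of a regular algebra need not have degrees.

\begin{proposition}[Proposition \ref{prop6.3}]
\label{prop0.4}
Over ${\mathbb C}$ there are a noetherian regular domain $A$, with
Hilbert series of polynomial type, and a quasi-reflection $g$ of order
two, such that $A^{\langle g\rangle}$ is regular and its Hilbert
series is not of polynomial type.
\end{proposition}

Section 1 contains the definitions and the test by poles. We find a
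basis of $B$ in Section 2 and a large central subalgebra in Section 3.
Theorem \ref{thm0.2} is proved in Section 4, by writing down the
resolution of the trivial module. Section 5 is devoted to Theorem
\ref{thm0.3}, and Section 6 to consequences and questions.

\section{Definitions}
\label{sec1}

The base field $k$ is arbitrary, except that we take $k={\mathbb C}$
when we speak of traces. An algebra $A=k\oplus A_1\oplus A_2\oplus
\cdots$ with all $A_j$ finite dimensional is called \emph{connected
graded}, and $H_A(t)=\sum_j(\dim A_j)t^j$ is its Hilbert series. We
write $k$ also for the trivial module $A/A_{\geq1}$, and $A^{op}$ for
the opposite ring. Shifts are given by $M(l)_j=M_{l+j}$, and
$[x,y]=xy-yx$.

\begin{definition}
\label{def1.1}
A connected graded algebra $A$ is \emph{Artin-Schelter regular}, or
\emph{regular}, of dimension $d$ if
\begin{enumerate}
\item
its global dimension is $d<\infty$,
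\item
its Gelfand-Kirillov dimension is finite, and
\item
$\Ext^i_A(k,A)$ and $\Ext^i_{A^{op}}(k,A)$ vanish for $i\neq d$, and
for $i=d$ both are isomorphic to $k(l)$ for some integer $l$.
\end{enumerate}
\end{definition}

The \emph{trace function} of a graded automorphism $g$ is
$\Tr_A(g,t)=\sum_j\tr(g|_{A_j})t^j$. When this is a rational function,
let $\pi(g)$ be the order of its pole at $t=1$. For regular $A$, the
automorphism $g$ is a \emph{quasi-reflection} if $\pi(g)=\GKdim A-1$
\cite[Definition 2.2]{KKZ1}. We give a name to the one property of
mystic reflections that we use.

\begin{definition}
\label{def1.2}
A graded automorphism $g$ of finite order of a regular algebra is
called \emph{mystic} if $\pi(g)>\pi(g^2)$. We do not require $g$ to be
a quasi-reflection.
\end{definition}

\begin{example}
\label{ex1.3}
Let $A={\mathbb C}\langle x,y\rangle/(y^2-x^2)$ with
$\deg x=\deg y=1$. If $\lambda^2=\mu^2\neq0$, then $x\mapsto\lambda x$,
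$y\mapsto\mu y$ is an automorphism with trace function
$(1-(\lambda+\mu)t+\lambda^2t^2)^{-1}$. The choice
$(\lambda,\mu)=(i,-i)$ gives the mystic reflection $g$ of
\cite[Definition 1.3 and Proposition 1.4]{KKZ2}, and
$$\Tr_A(g,t)=\frac{1}{1-t^2},\qquad
\Tr_A(g^2,t)=\frac{1}{(1+t)^2}.$$
So $g$ is mystic. It changes the sign of the central element
$x^2=y^2$.
\end{example}

For $\zeta\in k^{\times}$, the \emph{scalar automorphism} $\xi_\zeta$
acts on $A_j$ as multiplication by $\zeta^j$. Over ${\mathbb C}$ we
have $\Tr_A(\xi_\zeta,t)=H_A(\zeta t)$. Over any field, if $H_A(t)$ is
a rational function, let $\pi_d(A)$ be the order of its pole at a
primitive complex $d$th root of unity. This does not depend on the
choice of root, because $H_A(t)$ has rational coefficients. Over
${\mathbb C}$ it equals $\pi(\xi_\zeta)$ for $\zeta$ of order $d$.

\begin{lemma}
\label{lem1.4}
If $H_A(t)$ is of polynomial type, then $\pi_{2d}(A)\leq\pi_d(A)$ for
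all $d$. In particular, a regular algebra with a mystic scalar
automorphism does not have a Hilbert series of polynomial type.
\end{lemma}

\begin{proof}
For the series \eqref{0.0.1}, $\pi_d(A)$ is the number of $i$ such
that $d$ divides $d_i$. This gives the inequality. If $\zeta$ has
order $2d$, then $\zeta^2$ has order $d$; if $\zeta$ has odd order,
then $\zeta^2$ has the same order. The second assertion follows.
\end{proof}

We end the section with the known results that will be used.

\begin{lemma}
\label{lem1.5}
Let $A$ be a connected graded algebra.
\begin{enumerate}
\item
\cite[Section 2]{ATV}
The global dimension of $A$ is the projective dimension of $k$, on
either side. Suppose
$A=k\langle x_1,\cdots,x_m\rangle/(\rho_1,\cdots,\rho_n)$ with the
$\rho_i$ homogeneous, and write $\rho_i=\sum_jM_{ij}x_j$ in the free
algebra. Then the sequence of left modules
$$A^n\xrightarrow{\;\cdot M\;}A^m
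\xrightarrow{\;\cdot(x_1,\cdots,x_m)^{T}\;}A\longrightarrow k
\longrightarrow0$$
is exact. The symmetric statement holds for right modules.
\item
\cite[Proposition 3.1 and Corollary 2.2]{SteZ}
Suppose $A$ is regular of dimension $d$. Then the spaces
$\Tor_i^A(k,k)$ are finite dimensional, and
$$\dim\Tor_i^A(k,k)_j=\dim\Tor_{d-i}^A(k,k)_{l-j}.$$
Moreover $\GKdim A$ is the multiplicity of $1$ as a root of the
polynomial
$$H_A(t)^{-1}=\sum_{i,j}(-1)^i\dim\Tor^A_i(k,k)_j\;t^j.$$
\item
\cite[Theorem 1.1 and Corollary 1.2]{StaZ}
If $A$ is noetherian, satisfies a polynomial identity and has finite
global dimension, then $A$ is an Auslander regular, Cohen-Macaulay
domain.
\end{enumerate}
\end{lemma}

\section{The algebra $B$ and its Hilbert series}
\label{sec2}

In Sections 2, 3 and 4 we let $F=k\langle a,b\rangle$ with $\deg a=2$
and $\deg b=3$. Let $x\mapsto x^*$ be the anti-automorphism of $F$
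that reverses words. Put
\begin{align*}
h&=ababa+ba^2ba+baba^2,\\
s&=a^2baba+aba^2ba+ababa^2=ah=h^*a,\\
s'&=ababab+bababa+ba^2bab+baba^2b.
\end{align*}
The two relations of $B$ are $f=b^2-a^3$, of degree $6$, and
\begin{align*}
r=sb-bs={}&a^2babab+aba^2bab+ababa^2b\\
&-ba^2baba-baba^2ba-bababa^2,
\end{align*}
of degree $17$. In $as'-s'a$ the word $abababa$ cancels and the same
six terms remain. Hence
\begin{equation}
\label{2.0.1}
r=[s,b]=[a,s']\quad\text{in }F.
\tag{2.0.1}
\end{equation}
Let $T=F/(f)$ and $B=F/(f,r)$. In both algebras
$$z:=a^3=b^2$$
is central. Since $f^*=f$ and $r^*=-r$, the reversal induces an
anti-automorphism of $B$.

\begin{remark}
\label{rem2.1}
The algebra of \cite[Section 4]{FV} is $F/([a,b^2],[a^3,b],r)$, with
$a$ and $b$ both of degree one; see also \cite{ZL}. The words in
Proposition \ref{prop2.3} below are modeled on the basis found in
\cite{FV}. We give a direct proof, which works over every field.
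\end{remark}

\begin{lemma}
\label{lem2.2}
The following identities hold in $T$.
\begin{enumerate}
\item
$br+rb=0$.
\item
$a^2r+ara+ra^2=0$.
\item
$arab=a^2br-ra^2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a,b) By \eqref{2.0.1} the left sides are $[s,b^2]$ and $[a^3,s']$,
and these vanish because $z$ is central.

(c) Multiply (b) on the right by $b$, and use (a) to replace $a^2rb$
by $-a^2br$.
\end{proof}

Order the words in $a,b$ by degree, and order words of the same degree
lexicographically with $a>b$. This is a well-ordering compatible with
multiplication. Put
$$u=ab,\qquad v=a^2b.$$

\begin{proposition}
\label{prop2.3}
The algebra $B$ is a free $k[z]$-module on the words
\begin{equation}
\label{2.3.1}
b^{\epsilon}\,u^i\,(vu)^j\,v^m\,a^{\delta},\qquad
\epsilon\in\{0,1\},\quad\delta\in\{0,1,2\},\quad i,j,m\geq0.
\tag{2.3.1}
\end{equation}
Every word $w$ is equal in $B$ to a $k[z]$-linear combination of words
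\eqref{2.3.1} that are $\leq w$.
\end{proposition}

\begin{proof}
We apply the Diamond Lemma \cite[Theorem 1.2]{Be} over the polynomial
ring $k[z]$. Consider the following elements of
$k[z]\langle a,b\rangle$:
$$g_1=a^3-z,\qquad g_2=b^2-z,\qquad g_3=r,\qquad g_4=ar-g_1\,babab.$$
The factor ring by $(g_1,g_2)$ is $T$, and the factor ring by all four
elements is $B$. In $T$ we have $g_4=ar$. The $g_i$ are monic, with
leading words
$$W_1=a^3,\qquad W_2=b^2,\qquad W_3=a^2babab,\qquad W_4=a^2ba^2bab.$$

For a word $w$, let $I_w$ be the $k[z]$-span of the elements $xg_ix'$,
where $x,x'$ are words and $xW_ix'<w$. An overlap $w=W_ix'=xW_j$ is
resolvable relative to the ordering if $S_w:=g_ix'-xg_j$ lies in
$I_w$. No $W_i$ is a subword of another, so only overlaps have to be
checked.

The overlaps $a^4$, $a^5$ and $b^3$ are resolvable, since $z$ is a
scalar. So every element of $(g_1,g_2)$ reduces to zero by means of
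$g_1$ and $g_2$. If such an element is a combination of words $<w$, it
therefore lies in $I_w$. Now $S_w$ and all elements of $I_w$ are
combinations of words $<w$. Thus it suffices to find an element of
$I_w$ that is equal to $S_w$ \emph{in $T$}.

The words $W_3$ and $W_4$ begin with $a^2b$ and end with $ab$. So each
of them overlaps $W_1$ in two ways and $W_2$ in one way. The only
proper suffix of $W_3$ or $W_4$ that begins with $a^2b$ is the suffix
$a^2bab$ of $W_4$, and it is a prefix of $W_3$ but not of $W_4$. This
leaves seven overlaps. They are listed below, and the equalities
follow from Lemma \ref{lem2.2}.
$$
\begin{array}{l|l}
w&\pm S_w\text{ in }T\\ \hline
aW_3&ar=g_4\\
a^2W_3&a^2r=a\,g_4\\
aW_4&a^2r=-g_4\,a-g_3\,a^2\\
a^2W_4&a^3r=z\,g_3\\
W_3b&rb=-b\,g_3\\
W_4b&arb=-ab\,g_3\\
W_4ab=a^2bW_3\quad&arab-a^2br=-g_3\,a^2b
\end{array}
$$
In each row the last expression lies in $I_w$. Indeed, row by row,
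\begin{gather*}
W_4<aW_3,\qquad aW_4<a^2W_3,\qquad W_3a^2<W_4a<aW_4,\qquad
W_3<a^2W_4,\\
bW_3<W_3b,\qquad abW_3<W_4b,\qquad W_3a^2b<W_4ab.
\end{gather*}
Hence the words that contain no $W_i$ form a $k[z]$-basis of $B$, and
every word reduces to such words that are no larger.

A word containing neither $a^3$ nor $b^2$ is uniquely of the form
$b^\epsilon wa^\delta$, where $\epsilon\leq1$, $\delta\leq2$ and $w$
is a word in $u$ and $v$. It contains $W_3$ exactly when $w$ contains
$vuu$, and it contains $W_4$ exactly when $w$ contains $vvu$. The
words in $u,v$ that avoid $vuu$ and $vvu$ are the words
$u^i(vu)^jv^m$.
\end{proof}

For the next corollary, and again in Section 5, we need the identity
\begin{equation}
\label{2.3.2}
\begin{aligned}
&(1-x)(1-y)(1-xy)(1-x^2y)\\
&\qquad=1-x-y+xy^2+x^3y-x^4y^2-x^3y^3+x^4y^3.
\end{aligned}
\tag{2.3.2}
\end{equation}

\begin{corollary}
\label{cor2.4}
The element $z$ is a non-zero-divisor of $B$, $\GKdim B=4$, and
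$H_B(t)=1/p(t)$, where
\begin{align*}
p(t)&=(1-t^2)(1-t^3)(1-t^5)(1-t^7)(1+t^6)\\
&=1-t^2-t^3+t^6+t^{17}-t^{20}-t^{21}+t^{23}.
\end{align*}
\end{corollary}

\begin{proof}
The first two assertions can be read from the basis. The degrees of
$z$, $u$, $vu$ and $v$ are $6$, $5$, $12$ and $7$, so
$$H_B(t)=\frac{(1+t^3)(1+t^2+t^4)}{(1-t^6)(1-t^5)(1-t^{12})(1-t^7)}.$$
The numerator equals $(1-t^6)^2/((1-t^2)(1-t^3))$, and this gives the
first formula for $p(t)$. By \eqref{2.3.2} with $x=t^2$ and $y=t^3$,
the product of the first four factors is
$1-t^2-t^3+t^8+t^9-t^{14}-t^{15}+t^{17}$. Multiplication by $1+t^6$
gives the second formula.
\end{proof}

\section{Central elements}
\label{sec3}

In this section we show that $B$ is a finite module over a finitely
generated central subalgebra. All computations take place in $B$.
Since $a^3$ and $b^2$ are central, for every $x\in B$ the element
$a^2x+axa+xa^2$ commutes with $a$, and the element $bx+xb$ commutes
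with $b$. In particular
$$e=a^2b+aba+ba^2\qquad\text{and}\qquad q=a^2bab+ababa+baba^2$$
commute with $a$. By \eqref{2.0.1}, $s'$ commutes with $a$ and $s$
commutes with $b$.

\begin{lemma}
\label{lem3.1}
The following homogeneous elements are central in $B$.
\begin{enumerate}
\item
$z_1=e^2-2z^2a$, of degree $14$.
\item
$z_2=bq+qb+z^2b$, of degree $15$.
\item
$z_3=q^2+z^2q$, of degree $24$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $z_1$ commutes with $a$. Expanding the nine products
in $e^2$ gives
\begin{equation}
\label{3.1.1}
e^2=a^2ba^2b+ba^2ba^2+s+z\,bab+3z^2a.
\tag{3.1.1}
\end{equation}
Hence $z_1=s+bx+xb$ with $x=a^2ba^2+zab$, and so $z_1$ commutes with
$b$.

(b) The element $z_2$ commutes with $b$. Expanding, we find
\begin{equation}
\label{3.1.2}
z_2=s'+z(a^2ba+aba^2)+z^2b.
\tag{3.1.2}
\end{equation}
Since $[a,\,a^2ba+aba^2]=a^3ba-aba^3=-z[a,b]$, we get $[a,z_2]=0$.

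(c) The element $z_3$ commutes with $a$. By part (b),
$$[b,q^2]=[bq+qb,\,q]=[z_2-z^2b,\,q]=-z^2[b,q].$$
Hence $[b,z_3]=0$.
\end{proof}

\begin{proposition}
\label{prop3.2}
The algebra $B$ is a finite module over the central subalgebra
generated by $z,z_1,z_2,z_3$. As a consequence, $B$ is noetherian and
satisfies a polynomial identity.
\end{proposition}

\begin{proof}
By the graded Nakayama lemma it is enough to show that
$C=B/(z,z_1,z_2,z_3)$ is finite dimensional. In $C$ we have $aq=qa$,
$bq=-qb$ and $q^2=0$. So $qC$ is an ideal and is a cyclic module over
$C/qC$. Thus $\dim C\leq2\dim C/qC$.

By \eqref{3.1.1} and \eqref{3.1.2}, the elements
$$a^3,\qquad b^2,\qquad q,\qquad s',\qquad a^2ba^2b+ba^2ba^2+s$$
vanish in $C/qC$. Their leading words are $a^3$, $b^2$, $vu$, $u^3$
and $v^2$. Therefore $C/qC$ is spanned by the $36$ words
$b^\epsilon u^iv^ma^\delta$ with $\epsilon,m\leq1$ and
$i,\delta\leq2$.
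\end{proof}

\section{The resolution of $k$ and the proof of the Main Theorem}
\label{sec4}

We first show that $B$ has depth at least two on each side.

\begin{lemma}
\label{lem4.1}
For $i=0,1$ we have $\Ext^i_B(k,B)=\Ext^i_{B^{op}}(k,B)=0$.
\end{lemma}

\begin{proof}
Because of the anti-automorphism $*$, it is enough to treat right
modules. The words \eqref{2.3.1} form a $k$-basis of $\bar B=B/zB$.
Let $0\neq x\in\bar B$, and let
$w=b^\epsilon u^i(vu)^jv^ma^\delta$ be the largest basis word that
occurs in $x$. If $\delta<2$, then $wa$ is a basis word, and by
Proposition \ref{prop2.3} it is the largest one occurring in $xa$. If
$\delta=2$, the same is true of $wb=b^\epsilon u^i(vu)^jv^{m+1}$ in
$xb$. So $xa\neq0$ or $xb\neq0$, which means that
$\Hom_{B^{op}}(k,\bar B)=0$.

The element $z$ is a central non-zero-divisor that annihilates $k$.
Hence $\Hom_{B^{op}}(k,B)=0$, and $z$ acts as zero on
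$\Ext^1_{B^{op}}(k,B)$. The long exact sequence of
$0\to B(-6)\to B\to\bar B\to0$ now shows that $\Ext^1_{B^{op}}(k,B)$
is a shift of $\Hom_{B^{op}}(k,\bar B)$, which is zero.
\end{proof}

Define matrices over $F$ by
\begin{gather*}
M_1=\begin{pmatrix}a\\ b\end{pmatrix},\qquad
M_2=\begin{pmatrix}-a^2&b\\ -bh^*&s\end{pmatrix},\\
M_3=\begin{pmatrix}hb&-a^2\\ -s&b\end{pmatrix},\qquad
M_4=\begin{pmatrix}a&b\end{pmatrix}.
\end{gather*}
Since $s=ah=h^*a$, we have
\begin{equation}
\label{4.1.1}
M_2M_1=\begin{pmatrix}f\\ r\end{pmatrix}
\qquad\text{and}\qquad
M_4M_3=\begin{pmatrix}r&f\end{pmatrix}\qquad\text{over }F.
\tag{4.1.1}
\end{equation}
Consider the free left modules
\begin{gather*}
P_0=B,\qquad P_1=B(-2)\oplus B(-3),\qquad P_2=B(-6)\oplus B(-17),\\
P_3=B(-21)\oplus B(-20),\qquad P_4=B(-23),
\end{gather*}
whose elements we write as rows. Right multiplication by $M_i$ is a
map $P_i\to P_{i-1}$ of degree zero. Let $P$ denote the resulting
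sequence
$$0\longrightarrow P_4\xrightarrow{\;\cdot M_4\;}P_3
\xrightarrow{\;\cdot M_3\;}P_2\xrightarrow{\;\cdot M_2\;}P_1
\xrightarrow{\;\cdot M_1\;}P_0\longrightarrow0.$$

\begin{proposition}
\label{prop4.2}
With the notation above:
\begin{enumerate}
\item
$P$ is a complex.
\item
$P$ is a minimal free resolution of the left module $k$.
\item
$\Ext^i_B(k,B)=0$ for $i\neq4$, and $\Ext^4_B(k,B)\cong k(23)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In view of \eqref{4.1.1} we need only show that
$$M_3M_2=\begin{pmatrix}
a^2bh^*-hba^2&\;hb^2-a^2s\\ sa^2-b^2h^*&\;bs-sb\end{pmatrix}$$
vanishes over $B$. The lower right entry is $-r$. The off-diagonal
entries are $hb^2-a^3h$ and $h^*a^3-b^2h^*$, and they vanish because
$a^3=b^2$ is central. For the remaining entry we compute in $F$:
\begin{align*}
a^2bh^*-hba^2={}&a^2bababa+a^2baba^2b+a^2ba^2bab\\
&-abababa^2-ba^2baba^2-baba^2ba^2\\
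={}&ar+ra-[a^3,babab].
\end{align*}
This is zero in $B$.

(b) By \eqref{4.1.1} and Lemma \ref{lem1.5}(a), $H_0(P)=k$ and
$H_1(P)=0$. The dual $P^\vee=\Hom_B(P,B)$ is a complex of free right
modules, whose maps are the left multiplications by the $M_i$ on
columns. By \eqref{4.1.1} and the right-hand version of Lemma
\ref{lem1.5}(a), the sequence
\begin{equation}
\label{4.2.1}
P_2^\vee\xrightarrow{\;M_3\cdot\;}P_3^\vee
\xrightarrow{\;M_4\cdot\;}P_4^\vee\longrightarrow k(23)
\longrightarrow0
\tag{4.2.1}
\end{equation}
is exact. So it is the beginning of a free resolution of the right
module $k(23)$. Applying $\Hom_{B^{op}}(-,B)$ to its free terms
returns $P_4\to P_3\to P_2$. By Lemma \ref{lem4.1},
$$H_4(P)=\Hom_{B^{op}}(k(23),B)=0,\qquad
H_3(P)=\Ext^1_{B^{op}}(k(23),B)=0.$$
Finally, by Corollary \ref{cor2.4}, the alternating sum of the Hilbert
series of the $P_i$ is $p(t)H_B(t)=1$. This is already the Hilbert
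series of $H_0(P)$, and so $H_2(P)=0$. The resolution is minimal
because all entries of the $M_i$ have positive degree.

(c) By part (b) these Ext groups are the cohomology groups of
$P^\vee$. They vanish for $i=0,1$ by Lemma \ref{lem4.1}. By
\eqref{4.2.1}, the group for $i=3$ vanishes and the group for $i=4$ is
$k(23)$. The alternating sum of the Hilbert series of the $P_i^\vee$
is $p(t^{-1})H_B(t)=t^{-23}$, which is the Hilbert series of $k(23)$.
Hence the group for $i=2$ vanishes as well.
\end{proof}

We can now prove Theorem \ref{thm0.2}.

\begin{theorem}
\label{thm4.3}
The algebra $B$ is a noetherian regular domain of dimension four. It
is a finite module over its center, Auslander regular and
Cohen-Macaulay. Its Hilbert series $1/p(t)$ is not of polynomial type.
\end{theorem}

\begin{proof}
By Proposition \ref{prop4.2}(b) and Lemma \ref{lem1.5}(a), $B$ has
global dimension four. By Corollary \ref{cor2.4}, $\GKdim B=4$.
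Proposition \ref{prop4.2}(c) gives condition (c) of Definition
\ref{def1.1} on the left, and the anti-automorphism $*$ gives it on
the right. So $B$ is regular. The other ring-theoretic properties
follow from Proposition \ref{prop3.2} and Lemma \ref{lem1.5}(c).

None of the factors $1-t^2$, $1-t^3$, $1-t^5$, $1-t^7$ of $p(t)$
vanishes at a root of unity of order $6$ or $12$. The factor $1+t^6$
has a simple zero at a root of order $12$, and it takes the value $2$
at a root of order $6$. Thus
$$\pi_{12}(B)=1\qquad\text{and}\qquad\pi_6(B)=0,$$
and Lemma \ref{lem1.4} applies.
\end{proof}

\begin{remark}
\label{rem4.4}
Let $k={\mathbb C}$ and let $\zeta$ have order $12$. The last step of
the proof says that the scalar automorphism $\xi_\zeta$ is mystic. It
changes the sign of the central element $a^3=b^2$, just as the mystic
reflection of Example \ref{ex1.3} changes the sign of $x^2=y^2$.
\end{remark}

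\section{Regular algebras of dimension four with two generators}
\label{sec5}

In this section $A$ is a regular domain of dimension four with
$\GKdim A=4$. We assume that it is minimally generated by two
homogeneous elements $a$ and $b$, of degrees $\alpha\leq\beta$.
Dividing all degrees by a common factor, we may assume that $\alpha$
and $\beta$ are coprime. The case $\alpha=\beta=1$ is treated in
\cite{LPWZ}.

\begin{lemma}
\label{lem5.1}
The algebra $A$ has exactly two minimal relations. Their degrees are
$$d=\alpha+\beta+m\qquad\text{and}\qquad d'=\alpha+\beta+m',$$
where $0<m\leq m'$ and $mm'=2\alpha\beta$. With $l=d+d'$ we have
$$H_A(t)^{-1}=1-t^\alpha-t^\beta+t^d+t^{d'}-t^{l-\beta}-t^{l-\alpha}
+t^l.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.5}(b), the spaces $\Tor^A_i(k,k)$ have dimensions
$1,2,n,2,1$ for some $n$, and $(1-t)^4$ divides $H_A(t)^{-1}$. Setting
$t=1$ gives $n=2$. Let $d\leq d'$ be the degrees of the two relations.
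The symmetry in Lemma \ref{lem1.5}(b) gives $d+d'=l$ and the displayed
formula. Applying $(t\frac{d}{dt})^2$ to that formula and setting
$t=1$, we obtain
$$d^2+d'^2+l^2=\alpha^2+\beta^2+(l-\alpha)^2+(l-\beta)^2.$$
Since $l=d+d'$, this says that
$(d-\alpha-\beta)(d'-\alpha-\beta)=2\alpha\beta$.

A minimal relation involves only words of length at least two. If such
a word has degree less than $\alpha+\beta$, it is a power of $a$. As
$A$ is a domain, it follows that $d\geq\alpha+\beta$. Hence $m>0$.
\end{proof}

\begin{theorem}
\label{thm5.2}
One of the following holds.
\begin{enumerate}
\item
$H_A(t)^{-1}=(1-t^\alpha)(1-t^\beta)(1-t^{\alpha+\beta})
(1-t^{\alpha+2\beta})$.
\item
$H_A(t)^{-1}=(1-t^\alpha)(1-t^\beta)(1-t^{\alpha+\beta})
(1-t^{2\alpha+\beta})$.
\item
$(\alpha,\beta)=(2,3)$ and $H_A(t)=H_B(t)$. In this case the
generators can be rescaled so that $b^2=a^3$.
\end{enumerate}
\end{theorem}

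\begin{proof}
By Lemma \ref{lem5.1} and \eqref{2.3.2}, part (a) holds if
$\{m,m'\}=\{\alpha,2\beta\}$, and part (b) holds if
$\{m,m'\}=\{2\alpha,\beta\}$. Since $mm'=2\alpha\beta$, we are done
whenever one of $m,m'$ lies in $\{\alpha,2\alpha,\beta\}$.

Let $\rho,\rho'\in k\langle a,b\rangle$ be minimal relations of
degrees $d,d'$. Call a word \emph{mixed} if it contains both letters.

Case 1: One of the two relations involves no mixed word. Since $A$ is
a domain, this relation is $\lambda a^i+\mu b^j$ with
$\lambda\mu\neq0$, and its degree is a positive multiple of
$\alpha\beta$. Let $c\in\{m,m'\}$ be the corresponding number. Then
$c\equiv-\alpha-\beta\pmod{\alpha\beta}$, so $c$ is prime to
$\alpha\beta$. As $c$ divides $2\alpha\beta$, we get $c\in\{1,2\}$. If
$\alpha=1$, then $c\in\{\alpha,2\alpha\}$ and we are done. If
$\alpha\geq2$, then
$$2\geq c\geq(\alpha-1)(\beta-1)-1,$$
and coprimality forces $(\alpha,\beta)=(2,3)$. Then $c=1$, so
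$(d,d')=(6,17)$ and $H_A(t)^{-1}=p(t)$. Multiplying both generators by
a suitable scalar turns the relation of degree $6$ into $b^2=a^3$.
Thus (c) holds.

In the other two cases both relations involve a mixed word. So $m$ and
$m'$ are positive elements of ${\mathbb N}\alpha+{\mathbb N}\beta$.

Case 2: $m'\geq\beta$. Then $m\leq2\alpha$, and hence
$m\in\{\alpha,2\alpha,\beta\}$.

Case 3: $m'<\beta$. We show that this is impossible. Here $m>2\alpha$,
and $m$ is a multiple of $\alpha$ because $m<\beta$. So
$m'\geq m\geq3\alpha$, and
$$\beta=\frac{mm'}{2\alpha}\geq\frac{3m'}{2}>m'+\alpha.$$
Thus $d\leq d'<2\beta$, and every word in $\rho$ or $\rho'$ contains
$b$ at most once.

Let the commutative ring $k[X,Y]$ act on $k\langle a,b\rangle$ and on
$A$, with $X$ and $Y$ acting as left and right multiplication by $a$.
There are nonzero forms $Q,Q'\in k[X,Y]$ such that
$$\rho\in Q\cdot b+k[a]\qquad\text{and}\qquad
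\rho'\in Q'\cdot b+k[a].$$
Let $G$ be the greatest common divisor of $Q$ and $Q'$. The ideal
generated by the coprime forms $Q/G$ and $Q'/G$ contains a power
$X^N$. Hence $a^N(G\cdot b)$ lies in the subalgebra $k[a]$ of $A$.
Being homogeneous of degree greater than $N\alpha$, it equals
$\nu a^{N+j}$ for some $\nu\in k$ and $j>0$. Since $A$ is a domain,
$G\cdot b-\nu a^j$ is zero in $A$.

This is a nonzero homogeneous element of the ideal $(\rho,\rho')$, so
its degree is at least $d$. Therefore $\deg G=\deg Q$, and $Q$ divides
$Q'$. Now $\rho'-(Q'/Q)\cdot\rho$ is a homogeneous element of $k[a]$
that vanishes in $A$, and so it is zero. This contradicts the
minimality of the relations.
\end{proof}

\section{Consequences and questions}
\label{sec6}

If $A$ is regular and $x$ is a central variable of positive degree,
then $A[x]$ is regular of dimension one more. To see this, tensor the
resolution of $k$ over $A$ with its resolution over $k[x]$.

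\begin{corollary}
\label{cor6.1}
For every field $k$ and every $n\geq4$ there is a noetherian regular
domain of dimension $n$, finite over its center, whose Hilbert series
is not of polynomial type.
\end{corollary}

\begin{proof}
Take $A=B[x_1,\cdots,x_{n-4}]$ with $\deg x_i=1$. Then
$\pi_{12}(A)=1$ and $\pi_6(A)=0$, and Lemma \ref{lem1.4} applies.
\end{proof}

\begin{remark}
\label{rem6.2}
By Theorem \ref{thm4.3}, there are no homogeneous elements
$y_1,\cdots,y_n$ such that the monomials $y_1^{i_1}\cdots y_n^{i_n}$,
with all $i_j\geq0$, form a basis of $B$. So $B$ is neither a graded
iterated Ore extension of $k$ nor the enveloping algebra of a graded
Lie algebra. Graded twists and flat graded deformations preserve the
Hilbert series, and hence no sequence of them leads from $B$ to a
commutative polynomial ring.
\end{remark}

Every regular fixed ring of a skew polynomial ring under a finite
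group is a skew polynomial ring \cite[Theorem 4.5]{KKZ2}, so the
groups studied there have degrees as in \eqref{0.0.1}. It is not
enough for this that the algebra acted on be regular with a Hilbert
series of polynomial type.

\begin{proposition}
\label{prop6.3}
Let $k={\mathbb C}$ and $A=B[x]$ with $\deg x=6$. Let $g$ be the
automorphism that fixes $B$ and sends $x$ to $-x$.
\begin{enumerate}
\item
$A$ is a noetherian regular domain, and $H_A(t)$ is of polynomial type
with $(d_i)=(2,3,5,7,12)$.
\item
$g$ is a quasi-reflection of order two.
\item
$A^{\langle g\rangle}$ is regular, and its Hilbert series is not of
polynomial type.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This follows from Theorem \ref{thm4.3} and
$(1+t^6)(1-t^6)=1-t^{12}$.

(b) We have $\Tr_A(g,t)=H_B(t)/(1+t^6)$, so $\pi(g)=4=\GKdim A-1$.

(c) The fixed ring is $B[x^2]$, which is regular with Hilbert series
$H_B(t)/(1-t^{12})$. It has $\pi_{12}=2$ and $\pi_6=1$. Now use Lemma
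\ref{lem1.4}.
\end{proof}

Theorem \ref{thm4.3} shows that the noetherian, Auslander and
Cohen-Macaulay conditions do not force a Hilbert series of polynomial
type, even for domains that are finite over their centers. A positive
answer to the first question below would therefore have to use
generation in degree one in an essential way.

\begin{question}
\label{que6.4}
\begin{enumerate}
\item
Is the Hilbert series of every regular algebra generated in degree one
of polynomial type? In particular, can such an algebra have a mystic
scalar automorphism?
\item
Which Hilbert series occur for regular domains of dimension four with
more than two generators?
\end{enumerate}
\end{question}

\end{document}
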